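\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\PGammaU}{P\Gamma U}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QI}{\mathbb{Q}\mathrm{I}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Signed sets in finite buildings]{Signed sets in finite buildings and the spreading groups of Lie type}
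\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the \emph{spreading} actions of the finite classical groups. Apart from a known family with socle $\PSL(2,2^f)$, they are $2$-transitive. In particular, the unitary groups of odd dimension at least $5$ are non-spreading on totally isotropic points, which was previously known only conditionally, and only in dimension $5$ and odd characteristic. We also treat the exceptional groups of Lie type and the alternating groups. It follows that a finite permutation group whose socle is not sporadic is spreading if and only if it is a $\QI$-group.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{synchronisation hierarchy} \cite{ACS} grades the primitive permutation groups according to the implications
\[
\text{$2$-transitive}\Rightarrow\QI\Rightarrow\text{spreading}\Rightarrow\text{separating}\Rightarrow\text{synchronising}\Rightarrow\text{primitive}.
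\]
Let $G$ be transitive on a finite set $\Omega$. We regard a multiset as a function from $\Omega$ to the non-negative integers, and call it \emph{trivial} if it is constant or is supported on one point. A \emph{witness} consists of a nontrivial multiset $X$ and a nontrivial set $Y$ such that $|X|$ divides $|\Omega|$ and $\sum_{y\in Y^g}X(y)$ does not depend on $g\in G$. The group is \emph{spreading} if it has no witness, and it is a \emph{$\QI$-group} if $\mathbb{Q}\Omega$ is the sum of the trivial module and one irreducible module. Problem 12.4 of \cite{ACS} asks for a classification of the spreading groups. It is conjectured that they are all $\QI$-groups, and Bamberg and Lansdown \cite{BL} have verified this by computer up to degree $8191$.

A spreading group is affine or almost simple, by a theorem of Bamberg, Freedman and Giudici \cite{BFG}, and the affine case is understood \cite{ACS}. The closest work to ours is that of Bamberg, Giudici, Lansdown and Royle \cite{BGLR}, who studied the classical groups on the points of their polar spaces. They gave witnesses for the symplectic, orthogonal and even-dimensional unitary groups, and for some actions on larger totally singular subspaces. For $\PGammaU(5,q)$ with $q$ odd, their witness depends on a conjecture about equations over finite fields, and the other odd-dimensional unitary groups were left open. We settle these cases, without that conjecture, as the first step towards the following result.

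\begin{theorem}\label{thm:main}
Let $G$ be a finite transitive permutation group whose socle is not one of the $26$ sporadic simple groups. Then $G$ is spreading if and only if it is a $\QI$-group.
\end{theorem}

So the conjecture has at most finitely many counterexamples. The almost simple $\QI$-groups were classified in \cite{BGLPS}, and their list gives the following.

\begin{corollary}
Let $G$ be a transitive almost simple group whose socle is alternating, classical, or exceptional of Lie type. Then $G$ is spreading if and only if either it is $2$-transitive, or it has socle $\PSL(2,q)$ and degree $q(q-1)/2$, where $q=2^f\ge8$ and $q-1$ is prime.
\end{corollary}

Section \ref{sec:signed} gives two general sources of witnesses. Section \ref{sec:points} deals with the points of polar spaces, and Section \ref{sec:flags} with all the parabolic actions of groups of Lie type. These sections use neither a computer nor the classification of finite simple groups. In Section \ref{sec:other} we show, by an induction in the building, that the point stabiliser in a spreading group of Lie type is almost always parabolic. The alternating groups are treated in Section \ref{sec:alt}.

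\section{Signed sets and the $AB$-Lemma}\label{sec:signed}

A \emph{signed set} is a nonzero function $v\colon\Omega\to\{0,1,-1\}$. Suppose that $|\Omega|>2$, that $Y$ is a nonempty proper subset, and that $v$ sums to zero on $Y^g$ for all $g\in G$. Then $|Y|>1$, and $v$ sums to zero on $\Omega$ by transitivity. So $(\one+v,Y)$ is a witness. Nearly all of our witnesses have this form.

For $K\le G$, let $v_K$ be the average of the images of $v$ under $K$. Thus $v_K=0$ precisely when $v$ sums to zero on each $K$-orbit. We use the $AB$-Lemma of \cite[Theorem 2.2]{BGLR} in the following form (see also \cite[Section 2]{BFG}).

\begin{lemma}\label{lem:AB}
Let $N\trianglelefteq A\le G$, and suppose that $A\ne NA_\omega$ for some $\omega\in\Omega$. Let $v$ be the difference of the characteristic functions of two $N$-orbits in $\omega^A$. Then $v_K=0$ whenever $A=N(A\cap K)$. In particular, if $K$ is intransitive and $A=N(A\cap K^g)$ for all $g\in G$, then $G$ is non-spreading.
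\end{lemma}

\begin{proof}
The group $A\cap K$ permutes the $N$-orbits in $\omega^A$ transitively, so they all meet a given $K$-orbit in the same number of points.
\end{proof}

Our second source is Siegel's Lemma. In the form due to Bombieri and Vaaler \cite[Theorem 1]{BV}, it says that a $d\times n$ integer matrix $M$ of rank $d<n$ has a nonzero integer null vector whose entries have absolute value at most $\det(MM^\top)^{1/(2n-2d)}$.

\begin{lemma}\label{lem:count}
Let $n=|\Omega|$. If $G$ has an intransitive subgroup $K$ with $n>\frac12|G:K|\log_2(2n)$, then $G$ is non-spreading.
\end{lemma}

\begin{proof}
Let $Y$ be a $K$-orbit with $|Y|\le n/2$. Let the rows of $M$ be a maximal independent set of characteristic vectors of images of $Y$. There are $d\le|G:K|$ rows, and Hadamard's inequality gives $\det(MM^\top)\le(n/2)^d$. By hypothesis, this is less than $4^{n-d}$. Hence $M$ has a null vector which is a signed set.
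\end{proof}

Since $n/\log_2(2n)$ is increasing for $n\ge2$, the inequality may be checked at a lower bound for $n$.

\section{Classical groups in their actions on points}\label{sec:points}

Call a signed set of points of a polar space \emph{balanced} if it sums to zero on every maximal totally singular subspace.

\begin{lemma}\label{lem:cone}
Let $P$ be a point of a polar space of rank at least $3$, and let $w$ be balanced on $P^\perp/P$. Put $\tilde w(x)=w(\langle P,x\rangle/P)$ for $x\in P^\perp\setminus\{P\}$, and $\tilde w(x)=0$ elsewhere. Then $\tilde w$ is balanced.
\end{lemma}

\begin{proof}
If a maximal $M$ contains $P$, then the sum of $\tilde w$ over $M$ is a multiple of the sum of $w$ over $M/P$. Otherwise, $M\cap P^\perp$ projects bijectively onto a maximal of $P^\perp/P$.
\end{proof}

The next argument uses the group $\mathrm{O}^-(4,q)$ that underlies the hemisystems of Cossidente and Penttila \cite{CP} for $q$ odd, and the relative hemisystems of Penttila and Williford \cite{PW} for $q$ even. Note that for $q$ even, $\mathsf{Q}^-(5,q)$ has no nontrivial $k$-ovoid \cite{Segre}, so the criterion used in \cite{BGLR} is not available for it.

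\begin{lemma}\label{lem:elliptic}
There is a signed set of lines of $\mathsf{H}(3,q^2)$ that sums to zero on the lines through each point. Dually, $\mathsf{Q}^-(5,q)$ has a balanced signed set.
\end{lemma}

\begin{proof}
Take an elliptic quadratic form on $\F_q^4$, and extend its polar form to a Hermitian form on $V=\F_{q^2}^4$. Let $A=\mathrm{O}^-(4,q)$, and let $N$ be the subgroup of index $2$ consisting of those $g$ for which $g-1$ has even rank. Each point of $V$ lies in the span of a $2$-space $E\le\F_q^4$. The reflection in a nonsingular vector of $E^\perp$ fixes this point and lies outside $N$.

Call a point \emph{real} if it is defined over $\F_q$. Only $(q+1)(q^2+1)$ of the $(q+1)(q^3+1)$ lines of $\mathsf{H}(3,q^2)$ contain a real point. Indeed, for $q$ odd there are $q^2+1$ real isotropic points, no two collinear, and for $q$ even these lines are the lines of $\mathsf{W}(3,q)$. Let $m$ be a line with no real point. Then $V=m\oplus\overline m$, so $g-1$ has even rank for all $g\in A_m$. Now apply Lemma \ref{lem:AB} to the action on lines, with $K$ the stabiliser of any point.
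\end{proof}

\begin{lemma}\label{lem:unitary}
For every $q$, the space $\mathsf{H}(4,q^2)$ has a balanced signed set.
\end{lemma}

\begin{proof}
Write the Hermitian space $(V,h)$ as $\langle e,f\rangle\perp V_0$, where $e$ and $f$ are isotropic and $h(e,f)$ is nonzero with trace zero. The $\F_q$-quadratic form $x\mapsto h(x,x)$ defines $\mathsf{Q}^-(9,q)$ on $V$ and $\mathsf{Q}^-(5,q)$ on $V_0$. For this form, $L=\F_qe+\F_qf$ is totally singular and $L^\perp=L\oplus V_0$. Let $w$ be balanced on $\mathsf{Q}^-(5,q)$. Two applications of Lemma \ref{lem:cone} give a balanced $\tilde w$ on $\mathsf{Q}^-(9,q)$, supported in $L\oplus V_0$, with $\tilde w(\langle l+z\rangle)=w(\langle z\rangle)$ for $l\in L$ and nonzero singular $z\in V_0$.

For a point $P$ of $\mathsf{H}(4,q^2)$, let $v(P)$ be the sum of $\tilde w$ over the $q+1$ points of $\mathsf{Q}^-(9,q)$ in $P$. A line of $\mathsf{H}(4,q^2)$ is a maximal of $\mathsf{Q}^-(9,q)$, so $v$ sums to zero on it. If $P\le V_0$, then $P$ is a line of $\mathsf{Q}^-(5,q)$ and $v(P)=0$. Any other $P$ contains at most one $\F_q$-point of $L\oplus V_0$, because $L\cap\lambda L=0$ for $\lambda\notin\F_q$. So $v$ takes values in $\{0,\pm1\}$, and $v(\langle e+z\rangle)=w(\langle z\rangle)$ shows that $v\ne0$.
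\end{proof}

\begin{theorem}\label{thm:points}
The collineation group of a finite classical polar space of rank at least $2$ is non-spreading on points. For a thick space of rank $2$, it is also non-spreading on lines.
\end{theorem}

\begin{proof}
For points we need a balanced signed set, and Lemma \ref{lem:cone} reduces this to rank $2$. For $\mathsf{Q}^+(3,q)$ and $\mathsf{Q}(4,q)$, take the difference of two ovoids. For $\mathsf{W}(3,q)$ and $\mathsf{H}(3,q^2)$, take a non-degenerate $2$-space $\ell$. A totally isotropic line meets $\ell$ if and only if it meets $\ell^\perp$ (cf.\ \cite[Lemma 5.1]{BGLR}), so $\one_\ell-\one_{\ell^\perp}$ is balanced. The two other spaces are covered by Lemmas \ref{lem:elliptic} and \ref{lem:unitary}.

For lines, duality leaves only $\mathsf{H}(4,q^2)$. Here we take the signed set of Lemma \ref{lem:elliptic} in a non-degenerate hyperplane, and extend it by zero.
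\end{proof}

\section{Groups of Lie type acting on flags}\label{sec:flags}

\subsection{Background}

Let $T$ be a simple group of Lie type in characteristic $p$. We regard $\Sp(4,2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL(2,9)$, $\PSU(3,3)$ and $\PSL(2,8)$, and we postpone the Tits group to the end of Section \ref{sec:other}. Let $B=UC$ be a Borel subgroup, where $U=O_p(B)$ and $C$ is a Cartan subgroup. Let $W$ be the (relative) Weyl group, with simple roots $\alpha_i$ and fundamental weights $\varpi_i$ for $i\in I$, labelled as in \cite{Bourbaki}. Write $X_i$ for the root subgroup of $\alpha_i$, and $P_i$ for the maximal parabolic subgroup obtained by deleting the node $i$. The non-simple positive root subgroups generate a normal subgroup $U^*$ of $U$, and $U/U^*\cong\prod_iX_i$.

\begin{theorem}\label{thm:flags}
Let $G$ be a primitive group whose socle $T$ has Lie rank at least $2$, and suppose that $T_\omega$ is parabolic. Then $G$ is non-spreading, unless $T=\PSL(n,q)$ acts on points or hyperplanes.
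\end{theorem}

The proof occupies this section. By primitivity, we may take $T_\omega=\bigcap_{k\in\Gamma}P_k$, where $\Gamma$ is an orbit of $G$ on $I$. Put $\varpi=\sum_{k\in\Gamma}\varpi_k$.

\subsection{The generic case}

Say that $J\subseteq I$ \emph{detects} a weight $\mu$ if some $\nu\in W\mu$ has $(\nu,\alpha_j)<0$ for all $j\in J$. Equivalently, $W_J$ has a regular orbit on $W\mu$. The character in the next proof is a degenerate Gelfand--Graev character (see \cite[Chapter 8]{Carter}).

\begin{lemma}\label{lem:detect}
Suppose that $J$ detects $\varpi$, and that $\Lambda\subseteq I$ is a nonempty $G$-invariant set such that $J$ detects no $\varpi_i$ with $i\in\Lambda$. Then $G$ is non-spreading.
\end{lemma}

\begin{proof}
Let $N$ be the kernel of a character of $U/U^*$ of order $p$ that is nontrivial on $X_j$ exactly when $j\in J$. Consider the class of parabolic subgroups belonging to a dominant weight $\mu$. By the Bruhat decomposition, each member is $U$-conjugate to one which meets $U$ in the product of the positive root subgroups $X_\alpha$ with $(\nu,\alpha)\ge0$, for some $\nu\in W\mu$; and every $\nu$ occurs. So some member meets $U$ inside $N$ if and only if $J$ detects $\mu$. Apply Lemma \ref{lem:AB} with $A=U$ and $K=P_i$, where $i\in\Lambda$. This $K$ is intransitive, as $T$ is not a product of two proper parabolic subgroups.
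\end{proof}

\begin{table}[ht]
\begin{tabular}{cllll}
\toprule
Row&Type of $W$&$\Gamma$&$J$&$\Lambda$\\
\midrule
1&rank $2$&$I$&$I$&$I$\\
2&$A_r,D_r,E_6,E_7$&$\varpi$ not minuscule&type $A_2$&minuscule nodes\\
3&$A_r$&$\{k\}$, $1<k<r$&$\{1,3\}$&$\{1,r\}$\\
4&$B_r$, $r\ge3$&$\{k\}$, $k\ge2$&$\{1,r\}$&$\{1\}$\\
5&$D_r$, $r\ge5$&$\{r-1\}$, $\{r\}$&$\{1,3\}$&$\{1\}$\\
6&$E_7$&$\{7\}$&$\{2,5,7\}$&$\{1\}$\\
7&$E_8$&$\{k\}$, $k\le7$&$\{3,4,6\}$&$\{8\}$\\
8&$F_4$&$\{1\}$&$\{1,2\}$&$\{4\}$\\
9&$F_4$&$\{4\}$&$\{3,4\}$&$\{1\}$\\
10&$F_4$&all others&$\{2,3\}$&$\{1,4\}$\\
\bottomrule
\end{tabular}
\medskip
\caption{Applications of Lemma \ref{lem:detect}.}\label{table}
\end{table}

We verify Table \ref{table} using the coordinates of \cite{Bourbaki}. Row 1 is clear. In rows 3--5, $W_J$ is generated by two reflections that move disjoint sets of coordinates. One of them fixes any given $\pm e_i$, while some conjugate of $\varpi$ is moved by both.

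In row 2, take a positive root of least height whose product with $\varpi$ is at least $2$. It has the form $\alpha+\beta$, with $(\varpi,\alpha)=(\varpi,\beta)=1$. All subsystems of type $A_2$ are conjugate, so $J$ detects $\varpi$. A minuscule weight cannot have positive product with both $\alpha$ and $\beta$.

In row 6, $\frac12(\alpha_2+\alpha_5+\alpha_7)$ is a weight of norm $3/2$, so it lies in $W\varpi_7$ and is regular for $W_J$. As it is a weight, no root has product $-1$ with all three of $\alpha_2,\alpha_5,\alpha_7$. A root $-\alpha_j$ with $j\in J$ is orthogonal to the other two.

In row 7, the only root having negative product with $\alpha_3$ and $\alpha_4$ is $-\alpha_3-\alpha_4$, which is orthogonal to $\alpha_6$. A vector is regular for $W_J$ if its first three coordinates are distinct and its next two are distinct. The weights $\varpi_1$, $\varpi_2$, $\varpi_3$ and $\varpi_k$ ($4\le k\le7$) have conjugates beginning
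\[
(1,0,-1,1,-1),\quad\tfrac12(5,1,-1,1,-1),\quad\tfrac12(7,1,-1,1,-1),\quad(9-k,1,0,1,0).
\]

In row 8, $W_J$ permutes the last three coordinates. These can be distinct for a long root, but not for a short one. Row 9 follows by symmetry. In row 10, a vector is regular for $W_J$ if its last two coordinates are nonzero and differ in absolute value. No root has this property, whereas each $\varpi$ in question has a conjugate that does.

Theorem \ref{thm:points} covers the points of polar spaces, including the end nodes of $D_4$ by triality, and it covers the quadrangles. What remains is the points and lines of hexagons and octagons, the nodes $1$ and $6$ of $E_6$, and the node $8$ of $E_8$.

\subsection{Hexagons and octagons}

We refer to \cite{HVM} for these polygons. For a point $x$, the group $Q=O_p(T_x)$ fixes each line on $x$ and is regular on the points opposite $x$.

\begin{proposition}
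Theorem \ref{thm:flags} holds for $G_2(q)$ and ${}^3D_4(q)$.
\end{proposition}

\begin{proof}
The hexagons $\mathsf{H}(q)$ and $\mathsf{T}(q^3,q)$ contain a subhexagon of order $(1,q)$. Its collinearity graph is bipartite, and giving the two halves opposite signs produces a signed set that sums to zero on every line. Next, $\mathsf{H}(q)$ has $q^3+1$ pairwise opposite lines \cite{Thas}. In the dual hexagon they form a set meeting every ball of radius $1$ in the collinearity graph exactly once. This set and a ball form a witness.

Finally, consider the dual of $\mathsf{T}(q^3,q)$, of order $(q,q^3)$, with collinearity matrix $\mathsf{A}$. Let $Y$ be the point set of a subhexagon of order $(q,q)$. A point outside $Y$ is collinear with at most one point of $Y$, and hence, by counting, with exactly one. So $\one_Y$ is the sum of a constant and an eigenvector with eigenvalue $q^2+q-1$. It suffices to find a signed set $v$ with $\mathsf{A}v=(q-1-q^2)v$.

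Fix opposite points $x$ and $y$. Then $Q/Z(Q)$ is the $\F_q$-form of the twisted tensor cube $M\otimes M^{(q^2)}\otimes M^{(q^4)}$ of the natural module $M$ for $\SL(2,q^3)$. The lines on $y$ correspond to the $1$-spaces $\langle z\rangle$ of $M$. The stabiliser in $Q$ of such a line maps isomorphically onto $\F_q(z\otimes z\otimes z)$. The stabiliser of its point $y'$ nearest to $x$ maps isomorphically onto
\[
\{u\otimes z\otimes z+z\otimes u\otimes z+z\otimes z\otimes u: u\in M\}.
\]
Identify $M$ with $\F_{q^6}$, and put $\mathrm{N}(z)=z^{1+q^2+q^4}$. The rule $a\otimes b\otimes c\mapsto\tr_{q^6\to q^3}(ab^{q^2}c^{q^4})$ induces a homomorphism $\phi\colon Q\to\F_q$. Its value at $z\otimes z\otimes z$ is $\tr_{q^2\to q}\mathrm{N}(z)$. This vanishes for exactly $q^2-q+1$ of the $1$-spaces, since $\mathrm{N}$ maps $\F_{q^6}^*/\F_{q^3}^*$ onto $\F_{q^2}^*/\F_q^*$. Taking $u=\lambda z$ gives the value $\tr_{q^2\to q}(\mathrm{N}(z)\tr_{q^6\to q^2}\lambda)$, so $\phi$ maps each $Q_{y'}$ onto $\F_q$.

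For $g\in Q$, put $v(y^g)=1$ if $\phi(g)=0$ and $v(y^g)=-1$ if $\phi(g)=1$, and let $v$ vanish at all other points. The neighbours of $y'$ opposite $x$ form a regular $Q_{y'}$-orbit, so $\mathsf{A}v$ vanishes at the points not opposite $x$. At an opposite point, $q^2-q+1$ lines have sum $q$ times the value of $v$ there, and the others have sum zero. So $\mathsf{A}v=\big(q(q^2-q+1)-(q^3+1)\big)v$, as required.
\end{proof}

\begin{proposition}
Theorem \ref{thm:flags} holds for ${}^2F_4(q)$.
\end{proposition}

\begin{proof}
Take the octagon of order $(s,t)=(q,q^2)$. Consider an apartment, made up of paths $x_0,\dots,x_8$ and $x_0',\dots,x_8'$ in the incidence graph from a point $x$ to an opposite point. Then $Q=U_1\cdots U_7$ is a product of root subgroups of orders $s,t,s,t,s,t,s$. The stabilisers in $Q$ of $x_{8-i}$ and $x_{8-i}'$ are $U_1\cdots U_i$ and $U_{8-i}\cdots U_7$.

There is a character $\psi\colon Q\to\{\pm1\}$ which is nontrivial on $U_4$ and trivial on the other $U_i$. To see this, embed $Q$ in the unipotent radical of the parabolic subgroup of $F_4$ with Levi subsystem $\langle\alpha_2,\alpha_3\rangle$. The root $e_2=\alpha_1+\alpha_2+\alpha_3$ has level one, so its coordinate is a homomorphism on this radical. It is a simple root of the subsystem $B_2$ orthogonal to $\alpha_2$ and $\alpha_3$, and this is the subsystem that gives rise to $U_4$. Hence the coordinate maps $U_4$ onto $\F_q$ and kills the other $U_i$.

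For $5\le i\le8$, let $[x_i]$ be the signed set with value $\psi(g)$ at $x_i^g$ for $g\in Q$, and define $[x_i']$ likewise. If $\mathsf{D}$ is the adjacency matrix of the incidence graph, then
\[
\mathsf{D}[x_7]=[x_8]+t[x_6],\qquad\mathsf{D}[x_6]=[x_7]+s[x_5],\qquad\mathsf{D}[x_5]=[x_6],
\]
where the last equation uses that $\psi$ sums to zero on $U_4$. The same equations hold along the second path. For $i=5,6,7$, the function $v_i=[x_i]-[x_i']$ is a signed set, since $x_i$ and $x_i'$ lie in different $Q$-orbits. As $x_8=x_8'$, we obtain $\mathsf{D}^2v_6=(s+t)v_6$ and $\mathsf{D}v_5=v_6$. So $v_5$ and $v_6$ are killed by $\mathsf{D}^3-(s+t)\mathsf{D}$, which is the matrix of the relation ``at distance $1$ or $3$''. Thus $v_6$ sums to zero on the points within distance $3$ of any line, and $v_5$ sums to zero on the lines within distance $3$ of any point.
\end{proof}

\subsection{The groups $E_6(q)$ and $E_8(q)$}

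Up to a graph automorphism, $\Omega=T/P_k$ with $k=6$ or $k=8$ respectively. Here we use multisets that do not come from signed sets. Let $R$ be the \emph{reflection module} of $T$ \cite{CIK}. It occurs once in $\mathbb{C}\Omega$, and its dimension is $\sum q^{m_i}$, where the $m_i$ are the exponents of $W$. We construct $X\in\langle\one\rangle\oplus R$ and $Y$ with $\one_Y\perp R$.

Call the $B$-orbits on $\Omega$ \emph{cells}, and let $c_0$ be the largest. Root the Dynkin diagram at the node $k^*$ opposite to $k$, which is $1$ for $E_6$ and $8$ for $E_8$. Write $j^-$ for the parent of $j$, with $(k^*)^-=0$. Write $\Phi_i$ for the $i$th cyclotomic polynomial evaluated at $q$.

\begin{lemma}\label{lem:reflection}
For each $j\in I$ there is a $P_j$-invariant multiset $f_j\in\langle\one\rangle\oplus R$ vanishing on $c_0$. The multiset $f_{k^*}$ has value $1$ on the cell of size $|c_0|/q$. The mean values $(a_j)_{j\in I}$ of these multisets are
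\begin{align*}
&(\Phi_2\Phi_8,\ \Phi_3,\ \Phi_5,\ \Phi_2\Phi_3,\ \Phi_2^2,\ \Phi_2)/(\Phi_3\Phi_{12})&&\text{for }E_6,\\
&(\Phi_2,\ \Phi_3,\ \Phi_2^2,\ \Phi_2\Phi_3,\ \Phi_5,\ \Phi_2\Phi_8,\ \Phi_3\Phi_{12},\ \Phi_2\Phi_{18})/\Phi_{30}&&\text{for }E_8.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal{F}$ be the space of $B$-invariant functions on $\Omega$. Define $\tau_jf=(q+1)f_{\langle B,s_j\rangle}-qf$, where $s_j$ is the $j$th simple reflection. The $\tau_j$ generate the Hecke algebra $\mathcal{H}$: they satisfy $(\tau_j-1)(\tau_j+q)=0$ and the braid relations. An orbit of $\langle B,s_j\rangle$ is either one cell, or two cells $c,c'$ with $|c'|=q|c|$. In the second case $f(c)=(\tau_jf)(c')$. Every cell is reached from $c_0$ by such steps. So evaluation at $c_0$ generates $\mathcal{F}^*$, and it is fixed by $\tau_j$ for $j\ne k^*$. Comparing dimensions, $\mathcal{F}^*$ is induced from the trivial module of the subalgebra generated by these $\tau_j$.

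Let $E$ have basis $b_0$ and $b_j$ $(j\in I)$, and put
\[
\gamma_j=b_{j^-}-(q+1)b_j+q\sum_{i^-=j}b_i,\qquad\tau_jb_j=b_j+\gamma_j,\qquad\tau_jb_i=b_i\quad(i\ne j).
\]
Then $\tau_j\gamma_j=-q\gamma_j$, and $\tau_i\gamma_j=\gamma_j$ for distinct non-adjacent $i,j$. For adjacent $i,j$, there is $\kappa\in\{1,q\}$ with
\begin{equation}\label{eq:positive}
\tau_i\gamma_j=\gamma_j+\kappa\gamma_i,\qquad\tau_j\tau_i\gamma_j=\kappa\gamma_i.
\end{equation}
It follows that $E$ is an $\mathcal{H}$-module, and $E/\langle b_0\rangle$ is the reflection representation. The functional $\epsilon$ giving the coefficient of $b_0$ is fixed by $\tau_j$ for $j\ne k^*$. So there is a homomorphism $E\to\mathcal{F}$ under which evaluation at $c_0$ pulls back to $\epsilon$. Let $f_j$ be the image of $b_j$. Then $f_0=\one$, and for $j\in I$ the function $f_j$ is $P_j$-invariant, vanishes on $c_0$ and lies in $\langle\one\rangle\oplus R$.

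Let $c'$ be reached from $c_0$ along a reduced word for $w$, and let $c$ be one step further, using $s_j$. Then $\ell(ws_j)>\ell(w)$, and
\[
f_i(c)=f_i(c')+\delta_{ij}\,\epsilon(\tau_w\gamma_j).
\]
In particular, the first step gives the value $1$ for $f_{k^*}$. As in the usual proof for positive roots, $\tau_w\gamma_j$ is a non-negative integer combination of the $\gamma_i$. Indeed, if $w\ne1$, choose $i$ with $\ell(ws_i)<\ell(w)$, and write $w=w'u$ with $w'$ minimal in $wW_{\{i,j\}}$ and $u\in\{s_i,s_js_i\}$. Then apply \eqref{eq:positive} and induction to $w'$. Since $\epsilon(\gamma_i)\ge0$, the $f_j$ are multisets.

Lastly, the mean value is invariant under each $\tau_j$. Hence $(q+1)a_j=a_{j^-}+q\sum_{i^-=j}a_i$, with $a_0=1$. Solving from the leaves of the diagram gives the stated values.
\end{proof}

\begin{proposition}
Theorem \ref{thm:flags} holds for $E_6(q)$ and $E_8(q)$.
\end{proposition}

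\begin{proof}
For $E_6$ take $X=f_2$, which has size $|\Omega|/\Phi_{12}$. For $E_8$ take $X=f_2+mf_1$ with $m=(\Phi_{30}-\Phi_3)/\Phi_2$. This $m$ is a positive integer, and $|X|=|\Omega|$. In both cases $X$ is nontrivial, as it vanishes on $c_0$ and $P_2$ fixes no point. Since $G=N_G(B)T$ and $N_G(B)$ fixes every cell, each $G$-image of $X$ is a $T$-image. It remains to find a nonempty proper subset $Y$ with $\one_Y\perp R$.

For $E_6$, the collinearity graph on $\Omega\subset\mathrm{PG}(26,q)$ is strongly regular of valency $d=q(q^3+1)(q^8-1)/(q-1)$, and $R$ is the eigenspace of its nontrivial positive eigenvalue \cite[Section 4.9]{BvM}. The subgroup $F_4(q)$ has two orbits on $\Omega$, one being a hyperplane section $Y$ with $|\Omega|/|Y|=(q^9-1)/(q^8-1)$; see \cite{CC}. A point outside $Y$ has $d/q$ neighbours in $Y$. So $\one_Y$ is a constant plus an eigenvector with eigenvalue $d-(d/q)|\Omega|/|Y|=-q^3-1$, and hence $\one_Y\perp R$.

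For $E_8$, the group $Q=O_p(P_8)$ has order $q^{57}$ and is regular on $c_0$. The quotient $Q/Z(Q)$ is elementary abelian of order $q^{56}$. Let $\mathcal{S}$ consist of the trivial character and the characters of $Q/Z(Q)$ that occur in $R$. Then $|\mathcal{S}|\le\dim R+1\le q^{30}$. Suppose that $\Xi$ is a group of characters with $\Xi\cap\mathcal{S}=1$ and $|\Xi|<q^{23}$. The union of the groups $\langle\chi\rangle\Xi$ for $\chi\in\mathcal{S}$ has at most $q^{53}$ elements, and we can enlarge $\Xi$ by any character outside it. So we may take $|\Xi|=q^{23}$. The common kernel $N$ of $\Xi$ is normal in $Q$, has order $q^{34}$, and satisfies $R^N=R^Q$. Therefore the $q^{23}$ orbits of $N$ on $c_0$ all have the same projection to $R$, namely that of $q^{-23}\one_{c_0}$.

Let $O$ be the $P_8$-orbit containing the cell of size $q^{56}$. Then $f_8=1$ on $O$, and
\[
|O|=q^{29}(q^5+1)(q^9+1)\frac{q^{14}-1}{q-1},\qquad a_8=\frac{(q^5+1)(q^9+1)}{q^{15}+1}.
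\]
Let $Y$ be the union of $O$ and exactly $(q^{10}-q^9-q^4-1)(q^{14}-1)/(q-1)$ of the $N$-orbits on $c_0$. This number lies strictly between $0$ and $q^{23}$, and it gives $a_8|Y|=|O|$. The projection of $\one_Y$ to $R$ is $P_8$-invariant, so it is a multiple of $f_8-a_8\one$. The inner product of $\one_Y$ with this vector is $|O|-a_8|Y|=0$. So the projection is zero.
\end{proof}

This completes the proof of Theorem \ref{thm:flags}.

\section{Other actions of the groups of Lie type}\label{sec:other}

\subsection{Rigid actions}

Call an action of $T$ \emph{rigid} if there is no signed set $v$ with $v_{B'}=0$ for every Borel subgroup $B'$. If $G$ is spreading with socle $T$, and $B$ is intransitive, then the action of $T$ is rigid. We identify the chambers of the building with the Borel subgroups. The \emph{residue} of a parabolic subgroup $P$ is the set of chambers in $P$, and a \emph{panel} is a residue of rank $1$.

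\begin{lemma}\label{lem:rigid}
Suppose that $\Omega$ is rigid. Let $\omega\in\Omega$, let $P$ be parabolic, and let $Q=O_p(P)$.
\begin{enumerate}[(i)]
\item If $v$ is a $Q$-invariant signed set, then $v_{B'}\ne0$ for some Borel subgroup $B'\le P$.
\item If $Q\le K\le P$ and $K$ is transitive on the residue of $P$, then $P=KP_\omega$.
\item Every Borel subgroup has a Cartan subgroup that fixes $\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose a Borel subgroup $B''$ with $v_{B''}\ne0$. Then $B'=(B''\cap P)Q$ is a Borel subgroup, and $v_{B'}=v_{B''\cap P}\ne0$.

(ii) Otherwise $O=\omega^K$ has an image $O^g\ne O$ with $g\in P$. For every Borel subgroup $B'\le P$ we have $P=KB'=K^gB'$. So the averages of $\one_O$ and $\one_{O^g}$ over $B'$ both equal the average of $\one_O$ over $P$. Now $\one_O-\one_{O^g}$ contradicts (i).

(iii) Apply (ii) with $P=B$ and $K=U$, and use the Schur--Zassenhaus Theorem.
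\end{proof}

The pair $U\trianglelefteq B$ was used in a similar way in \cite{BFG}. The treatment of panels below is modelled on the theory of Borel orbits on symmetric varieties \cite{RS}. We need the result of Howlett \cite[Lemma 7]{Howlett} that $U^*\le[U,U]$ in a group of Lie type of rank at least $2$, except in types $B_r(2)=C_r(2)$, $F_4(2)$, $G_2(2)$, $G_2(3)$ and ${}^2F_4(2)$. We call these types \emph{bad}.

\begin{proposition}\label{prop:parabolic}
Suppose that $\Omega$ is rigid. Let $P\le T$ be a parabolic subgroup, possibly $T$ itself, with no Levi factor of bad type, and let $Q=O_p(P)$. Then $P_\omega Q$ is parabolic for every $\omega\in\Omega$.
\end{proposition}

\begin{proof}
Put $S=P_\omega Q$. By Lemma \ref{lem:rigid}(iii), it is enough to show that $S$ contains a Sylow $p$-subgroup of $P$. By Lemma \ref{lem:rigid}(ii), this is so whenever
\begin{equation}\label{eq:pprime}
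\text{some $p'$-subgroup of $P/Q$ is transitive on the residue of $P$.}
\end{equation}
Let $P$ have type $J\subseteq I$. We use induction on $|J|$, the case $J=\varnothing$ being trivial.

\smallskip\noindent\emph{Rank one.} The group induced by $P$ on its panel $\Pi$ has a normal subgroup $L$ of index prime to $p$, where $L$ is $\PSL(2,q)$, $\PSU(3,q)$, $\Sz(q)$ or ${}^2G_2(q)$ for some $q$. Condition \eqref{eq:pprime} holds for $\PSL(2,q)$ with $q\not\equiv1\pmod4$, using a cyclic or dihedral group of order $q+1$. It also holds for $\PSL(2,5)$ and $\PSU(3,2)$, using $A_4$ and $3^2$.

In the other cases, the Cartan subgroups of $L$ are cyclic and fix exactly two chambers. By Lemma \ref{lem:rigid}(iii), the image of $S$ contains at least $|\Pi|/2$ of them. From the tables in \cite{BHR}, a maximal subgroup of $L$ that contains a Cartan subgroup is a Borel subgroup or is one of the following:
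\begin{itemize}
\item the dihedral normaliser of a Cartan subgroup, which contains only one;
\item the stabiliser of a non-isotropic point in $\PSU(3,q)$, or $2\times\PSL(2,q)$ in ${}^2G_2(q)$, which contains $q(q+1)/2$;
\item $S_4<\PSL(2,9)$, $4^2{:}S_3<\PSU(3,3)$ or $M_{10}<\PSU(3,5)$, which contain at most $3$, $12$ and $45$ respectively.
\end{itemize}
Each of these numbers is less than $|\Pi|/2$. So the image of $S$ either contains $L$, or meets $L$ in a subgroup fixing a chamber $c$. In the latter case it contains $L_{c,c'}$ for every $c'\ne c$, and these subgroups generate $L_c$. This settles rank one.

\smallskip
Now let $|J|\ge2$. Choose $B=UC\le P$ so that $U\cap S$ is a Sylow $p$-subgroup of $S$ and $C\le S$. Suppose for a contradiction that $U\cap S$ lies in a maximal subgroup $M$ of $U$. If $B\le P'<P$, then $S\cap P'=P'_\omega Q$, and induction gives
\begin{equation}\label{eq:onto}
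(U\cap S)\,O_p(P')=U.
\end{equation}
By Howlett's result applied to $P/Q$, the group $M$ contains $U^*$. Taking $P'$ of type $J\setminus\{j\}$ in \eqref{eq:onto} then shows that $X_j\not\le M$, for each $j\in J$.

\smallskip\noindent\emph{Step 1: for every panel $\Pi$ in the residue, $S_\Pi$ fixes one chamber of $\Pi$ and is transitive on the others.}
Let $v$ be the difference of two $M$-orbits in $\omega^U$. Let $P'\le P$ be a parabolic subgroup of rank $1$. Its panel contains a chamber that is not opposite to $B$ in the residue. So $U\cap P'$ contains a $U$-conjugate of some $X_j$ with $j\in J$, and $v_{P'}=0$ by Lemma \ref{lem:AB}.

By Lemma \ref{lem:rigid}(i), $f=v_{B'}$ is nonzero for some Borel subgroup $B'\le P$. Let $B'<P'\le P$ with $P'$ of rank $1$. By the rank one case, every $P'$-orbit on $\Omega$ is a union of at most two $B'$-orbits, and $f$ sums to zero on it. So a $P'$-orbit that meets the support of $f$ consists of two $B'$-orbits, both in the support. These groups $P'$ generate $P$, so the support is all of $\omega^P$. Hence no $P'$-orbit in $\omega^P$ is a single $B'$-orbit. Equivalently, no $S_\Pi$ is transitive on $\Pi$, and the rank one case gives the claim. Call the fixed chamber the \emph{gate} of $\Pi$.

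\smallskip\noindent\emph{Step 2: $S$ fixes no chamber of the residue.}
If $S$ fixes $c$, then the gate of each panel is its chamber nearest to $c$. By Step 1 and induction on length, $S$ is transitive on the chambers at Weyl distance $w$ from $c$, for every $w\in W_J$. For the longest element there are $|U:Q|$ of these. So $|U|$ divides $|S|$, contrary to assumption.

\smallskip\noindent\emph{Step 3: the case $|J|\ge3$.}
Write $c\to c'$ if $c'\ne c$ is the gate of a panel containing $c$. Then $S_c<S_{c'}$, so there is no infinite chain of arrows. By induction and Step 1, the stabiliser in $S$ of a residue of rank $2$ fixes a chamber of it, and the arrows in that residue all lead towards this chamber. So any two arrows from $c$ can be continued to a common chamber. By Newman's Diamond Lemma, each chamber leads to a unique terminal chamber. Adjacent chambers lead to the same one, and the residue is connected. So there is only one terminal chamber, and $S$ fixes it. This contradicts Step 2.

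\smallskip\noindent\emph{Step 4: the case $|J|=2$.}
Label $J=\{1,2\}$, and let $V_j$ be the Frattini quotient of $X_j$. This is a finite field on which $C$ acts by scalars. The image of $U\cap S$ in $V_1\times V_2$ is $C$-invariant and proper, and it projects onto both factors by \eqref{eq:onto}. Hence
\begin{equation}\label{eq:torus}
\text{no element of $C$ acts trivially on exactly one of $V_1$ and $V_2$.}
\end{equation}

Suppose that there are two commuting Levi factors. If one is insoluble, then its Cartan subgroup violates \eqref{eq:torus}. If both are soluble, then $O_{p'}(P/Q)$ satisfies \eqref{eq:pprime}.

So there is one Levi factor. In types $G_2$, ${}^3D_4$ and ${}^2F_4$, the group $C$ induces all of $V_1^*\times V_2^*$, which violates \eqref{eq:torus}. So do the following elements, where $t$ is chosen to have the largest possible order:
\[
\begin{array}{lll}
\SL(3,q),\ q\ne2,4:&\diag(t,t,t^{-2}),&t\in\F_q^*;\\
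\Sp(4,q),\ q>2:&\diag(t,1,1,t^{-1}),&t\in\F_q^*;\\
\SU(4,q):&\diag(t^{-1},t,t,t^{-1}),&t^{q+1}=1;\\
\SU(5,q),\ q>2:&\diag(t,1,1,1,t^{-1}),&t\in\F_q^*;\\
\SU(5,2):&\diag(1,t,t,t,1),&t^3=1.
\end{array}
\]
For $\SL(3,2)$, the subgroup $7{:}3$ satisfies \eqref{eq:pprime}.

This leaves $\SL(3,4)$, where \eqref{eq:torus} forces $P$ to induce $\PSL(3,4)$ on the plane. By Steps 1 and 2, the image of $S$ is a proper subgroup fixing no point or line. So it lies in $A_6$, $\PSL(3,2)$ or $\PSU(3,2)$ \cite{ATLAS}, each of which has self-normalising Sylow $2$-subgroups of order $8$. However, the image of $U\cap S$ maps onto $V_1$, and it contains an element with nonzero components in both $V_1$ and $V_2$, which has order $4$. So this image has order at least $8$, and it is normalised by the image of $C$, of order $3$. This is the final contradiction.
\end{proof}

\subsection{The classification}

From now on we use the theorem of Bamberg and Lansdown \cite{BL} that every spreading group of degree at most $8191$ is a $\QI$-group.

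\begin{theorem}\label{thm:Lie}
A spreading group $G$ whose socle $T$ is a simple group of Lie type, or the Tits group, is a $\QI$-group.
\end{theorem}

\begin{proof}
We may assume that $n=|\Omega|>8191$. This excludes $T=G_2(3)$ and $T=\Sp(6,2)$ \cite{ATLAS}. We leave the Tits group until last. If $T_\omega$ is parabolic, then either $T$ has rank $1$ or Theorem \ref{thm:flags} applies, and in both cases $G$ is $2$-transitive. So assume that $T_\omega$ is not parabolic.

\smallskip\noindent\emph{The case where $B$ is transitive.}
The factorisations $T=BT_\omega$ are known: see \cite{Seitz} for rank at least $2$, and \cite{LPS} for rank $1$. Either $|B|\le1711$, which our assumption on $n$ excludes, or $T=\PSL(2,q)$ with $q\not\equiv1\pmod4$ and $T_\omega$ is dihedral of index $q(q-1)/2$.

Let $q$ be even. If $q-1$ is prime, then $G$ is a $\QI$-group \cite{BGLPS}. Otherwise, choose $1<C_0<C$ and apply Lemma \ref{lem:AB} with $A=K=UC_0$ and $N=U$. Here $K$ is intransitive, $K_\omega\le U$, and any two conjugates of $K$ share a conjugate of $C_0$. So $G$ is non-spreading.

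Let $q\equiv3\pmod4$. Then $\Omega$ is the set of involutions of $T$, and it suffices to show that $\mathrm{P\Gamma L}(2,q)$ is non-spreading on it. Take $z\in\Omega$, and let $A=C_{\PGL(2,q)}(z)\cong D_{2(q+1)}$ and $N=A\cap T$. Let $K$ be the group of maps $x\mapsto\pm x+b$, which is intransitive on $\Omega$. Each point of the projective line is fixed by an involution of $A\setminus N$, so $A=N(A\cap K^g)$ for all $g$. If $z'\in\Omega\setminus\{z\}$ commutes with $z$, then $A_{z'}=\langle z,z'\rangle\le N$. So Lemma \ref{lem:AB} applies again.

\smallskip
We may now assume that $B$ is intransitive, so that $\Omega$ is rigid. By Proposition \ref{prop:parabolic} with $P=T$, the group $T$ is $\Sp(2r,2)$ with $r\ge4$, or $F_4(2)$.

\smallskip\noindent\emph{The case $T=\Sp(2r,2)$.}
Here $G=T$, and $H=T_\omega$ is maximal. The subgroups $\mathrm{O}^\pm(2r,2)$ give $2$-transitive actions, so suppose that $H$ is not one of them. If $H$ is transitive on nonzero vectors, then $H=\Sp(2a,2^b).b$ with $ab=r$ and $b$ prime \cite{LPS}. The stabiliser in $H$ of a maximal totally isotropic $\F_{2^b}$-subspace induces on it the proper irreducible subgroup $\Gamma\mathrm{L}(a,2^b)$ of $\SL(r,2)$. This contradicts Proposition \ref{prop:parabolic}.

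So $K=P_1$ is intransitive on $\Omega$. Let $t_a$ denote the transvection with centre $a$. For a totally isotropic $2$-space $\{0,a,b,c\}$, let $A=\langle t_a,t_b,t_c\rangle\cong2^3$ and $N=\langle t_at_b,t_bt_c\rangle$. Every vector is fixed by one of $t_a,t_b,t_c$. By Lemma \ref{lem:AB}, for every such $2$-space,
\begin{equation}\label{eq:transvections}
\text{$H$ contains one of $t_a$, $t_b$, $t_c$ and $s=t_at_bt_c$.}
\end{equation}
Here $x^s=x+(x,a)b+(x,b)a$. The elements $s$ form a conjugacy class, which generates $T$, so $H$ contains a transvection.

Suppose that the transvections of $H$ generate an irreducible group. By McLaughlin \cite{McL}, this group is orthogonal or is $S_{2r+1}$ or $S_{2r+2}$, so $H=S_{2r+2}$ by maximality. The vectors are then the even subsets of $\{1,\dots,2r+2\}$ modulo complements. Take $a=\{1,2,3,4\}$ and $b=\{3,4,5,6\}$. Each of $t_a,t_b,t_c,s$ maps some $2$-subset to a subset of size $4$ or $6$. As $r\ge4$, this contradicts \eqref{eq:transvections}.

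Otherwise $H$ preserves an orthogonal decomposition $V_1\perp\dots\perp V_m$ with $m\ge2$. This is clear if $H$ is reducible, as it is not parabolic. If $H$ is irreducible, take the spans of the components of the non-orthogonality graph on the centres of its transvections. We may assume that $\dim V_1\ge4$, since $\Sp(2,2)\wr S_r$ preserves a quadratic form. Choose hyperbolic pairs $e_i,f_i\in V_i$ for $i=1,2$, and take $a=e_1+e_2$ and $b=f_1+f_2$. None of $t_a,t_b,t_c$ preserves the decomposition. Nor does $s$, which maps $e_1$ to $e_2$ and fixes a nonzero vector of $V_1$. This again contradicts \eqref{eq:transvections}.

\smallskip\noindent\emph{The case $T=F_4(2)$.}
By \cite{NW}, either $T_\omega\cong\Sp(8,2)$ or $n\ge3168256$; and no proper subgroup of $T$ has order divisible by $13\cdot17$. So $K=P_1$, of index $69615$ in $T$, is intransitive. If $n\ge3168256$, then Lemma \ref{lem:count} applies. Otherwise, up to a graph automorphism, $T_\omega$ is the subsystem subgroup of type $B_4$. Let $P$ be the parabolic subgroup of type $\{3,4\}$. The only roots of $B_4$ in $\langle\alpha_3,\alpha_4\rangle$ are $\pm\alpha_3$, so $P_\omega$ has image $\SL(2,2)$ in $P/O_2(P)\cong\SL(3,2)$. This contradicts Proposition \ref{prop:parabolic}.

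\smallskip\noindent\emph{The Tits group.}
By \cite{ATLAS,Malle}, either $G=T$ and $n=12480$, or $n\ge14976$. In the first case, $|T_\omega|=1440$, so $K=\PSL(3,3){:}2$, of index $1600$, is intransitive. In the second, take $K$ of index $1755$ in $G$. This is intransitive, as no proper subgroup of $T$ has order divisible by $1755$. In both cases Lemma \ref{lem:count} applies.
\end{proof}

\section{Alternating groups and the proof of Theorem \ref{thm:main}}\label{sec:alt}

\begin{theorem}\label{thm:alt}
A spreading group $G$ with socle $A_m$, where $m\ge5$, is a $\QI$-group.
\end{theorem}

\begin{proof}
Again assume that $n=|\Omega|>8191$. Then $m\ge11$ \cite{ATLAS}. Consider the action of $G_\omega$ on $\{1,\dots,m\}$. If it is intransitive, then $\Omega$ is the set of $k$-subsets with $2\le k<m/2$, and this action is non-spreading \cite{ACS}.

Suppose that $G_\omega$ is imprimitive, with $b$ blocks of size $a$. Then
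\[
n=\prod_{i=2}^b\binom{ia-1}{a-1}\ge2^{(a-1)(b-1)}\ge2^{m/2-1}.
\]
The stabiliser $K$ of a $2$-subset is intransitive on $\Omega$, and $\frac12\binom m2\log_2(2n)\le(\log_2(2n))^3<n$. So Lemma \ref{lem:count} applies.

Suppose that $G_\omega$ is primitive, and let $K$ be the stabiliser of an $\lfloor m/2\rfloor$-subset. For $m\ge11$, a group that is transitive on such subsets contains $A_m$ \cite{BP,LW}, so $K$ is intransitive on $\Omega$. Mar\'oti's bound $|G_\omega|<3^m$ \cite{Maroti} gives $n>n_0:=m!/(2\cdot3^m)$. For $m=16$, we have $n_0/|G:K|>18$ and $\frac12\log_2(2n_0)<10$. Each time $m$ increases by $1$, the first quantity grows by a factor of at least $3$ and the second by a smaller factor. So Lemma \ref{lem:count} applies for $m\ge16$. For $11\le m\le15$, the list of primitive groups shows that $n>8191$ forces $n\ge9!$. Since $|G:K|\le6435$, the lemma applies here too.
\end{proof}

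\begin{proof}[Proof of Theorem \ref{thm:main}]
Every $\QI$-group is spreading \cite{ACS}. Conversely, a spreading group $G$ is affine or almost simple \cite{BFG}. The affine case is in \cite{ACS}, and we recall the argument. Two non-parallel hyperplanes always meet in the same number of points. So if $G$ is spreading, then $G$ is transitive on the parallel classes of hyperplanes over the prime field. Hence the nontrivial characters of the translation group form a single orbit under $G$ and the Galois group, and $G$ is a $\QI$-group. The almost simple case follows from Theorems \ref{thm:Lie} and \ref{thm:alt} and the classification of finite simple groups.
\end{proof}

\section{Concluding remarks on the sporadic groups}

We have not settled the case of a sporadic socle, and this is all that remains of the conjecture. A counterexample has degree $n>8191$ by \cite{BL}. By Lemma \ref{lem:count}, each of its intransitive subgroups has index at least $2n/\log_2(2n)$. This is a strong restriction, but it says nothing about the action of least degree of a given group. Those actions seem to need individual constructions, as they did for $E_6(q)$ and $E_8(q)$.

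\begin{open}
Is every spreading group with sporadic socle $2$-transitive? In particular, is $\mathrm{Fi}_{24}$ non-spreading in its rank $3$ action of degree $306936$?
\end{open}

\end{document}
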